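\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathfrak G}\newcommand{\Gm}{\mathbb G_m}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Plane curves and their fields of moduli]{The degrees and automorphism
groups of plane curves not definable over their fields of moduli}
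\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every perfect field $K$ and every $d\ge4$ we determine the automorphism
groups of the smooth plane curves of degree $d$ that have field of moduli $K$
but no model over $K$. This turns a theorem of Huggins into a necessary and
sufficient condition, valid in all characteristics. In particular we settle
the case that she left open: in characteristic $p$, such a curve can have an
automorphism of order $p$ exactly when $p$ is odd and $2p^2$ divides $d$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a perfect field of characteristic $p\ge0$, let $F$ be an algebraic
closure of $K$, and let $\Gamma=\Gal(F/K)$. A curve over $F$ has \emph{field
of moduli} $K$ if it is isomorphic to all of its $\Gamma$-conjugates, and it
is \emph{definable} over $K$ if it has a $K$-model. We call a curve
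\emph{exceptional} if it has the first property but not the second.

For $p\ne2$, Huggins \cite[Theorem 6.4.8]{Hu} proved that the automorphism
group of an exceptional smooth plane curve is conjugate to a diagonal group,
to one of the Hessian groups $\G_{18}$ and $\G_{36}$, or to a triangular group
of order divisible by $p$. She gave examples of all kinds but the last.
Artebani and Quispe \cite{AQ} treated quartics over $\mathbb R$, and Badr
\cite{Ba} gave restrictions and examples over $\mathbb R$ for groups of
homologies. In characteristic $0$, Bresciani \cite{Br} found the finite
subgroups of $\PGL_3$ that can obstruct the descent of some cycle on $\PP^2$
over some field. He deduced that no smooth plane curve of degree prime to $6$
is exceptional, settled the case of quartics, and obtained necessary
conditions in other degrees. Bresciani and Yang \cite{BY} refined his list of
groups, and solved the analogous problem for $\GL_3$ in characteristic $0$ and
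for $\GL_2$ in all characteristics. Such lists of groups do not say which
groups belong to exceptional \emph{smooth curves}, in which degrees, or over
which fields. We answer these three questions together, in every
characteristic.

The following groups appear. Let $x,y,z$ be coordinates on $\PP^2$ and let
$T\subset\PGL_3(F)$ be the diagonal torus. A condition $p\nmid n$ is empty if
$p=0$.
\begin{itemize}
\item For positive integers $a,b$ with $p\nmid 2ab$, let
\[D_{a,b}:=\{\diag(s,t,1) : (st)^a=(s/t)^b=1\},\]
a group of order $2ab$. Let $q$ be $1$ or a power of $p>0$. A group of
\emph{type $(q,a,b)$} is a group $P\rtimes D_{a,b}$, where $P$ is a
$D_{a,b}$-stable additive group of $q^2$ linear forms $\ell(x,y)$, acting by
$z\mapsto z+\ell$. If $q>1$ we require that $P$ span $Fx+Fy$.
\item Let $\zeta\in\mathbb C$ be a primitive cube root of unity and let
$\OO=\Z[\zeta]$. The \emph{weight} of a Laurent monomial $x^iy^jz^k$ is
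$i+j\zeta+k\zeta^2$. For nonzero $\gamma\in\OO$ with $p\nmid3|\gamma|^2$, let
$T_\gamma\subset T$ be the group fixing all Laurent monomials of degree $0$
whose weight is divisible by $3\gamma$. It has order $3|\gamma|^2$.
\item For $p\nmid6$ we have the groups $\G_{18}$ and $\G_{36}$, recalled in
\S\ref{hess}.
\end{itemize}
We call a pair $(d,G)$ with $d\ge4$ \emph{admissible} in the following four
cases.
\begin{enumerate}
\item[(I)] $G$ has type $(q,a,b)$, $2aq^2$ divides $d$, $2b$ divides $d$ or
$d-2$, and
\begin{itemize}
\item if $q=1$, then either $4b\le d$ and $(d,a)\ne(4,2)$, or $a=1$ and
$2b=d-2$;
\item if $q>1$, then $\gcd(a,b)=1$, $q\equiv1\pmod{2a}$ and
$q\equiv\pm1\pmod{2b}$.
\end{itemize}
\item[(II)] $G=T_\gamma$, and $d/3\gamma$ lies in $\OO$ and is not a unit.
\item[(III)] $G=\G_{18}$ and $6\mid d$.
\item[(IV)] $G=\G_{36}$ and $6\mid d$.
\end{enumerate}
To each case we attach a \emph{field condition}.
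\begin{enumerate}
\item[(I)] There is a quaternion division algebra over $K$.
\item[(II)] There is a central division algebra of degree $3$ over $K$; or
$\gamma\in\OO^\times\Z$ and some cubic field extension of $K$ has a norm map
that is not surjective.
\item[(III)] There is a quaternion division algebra $(s^2+3t^2,v)$ with
$s,t,v\in K$.
\item[(IV)] There is a quaternion division algebra $(-3,v)$ with $v\in K$.
\end{enumerate}

\begin{main}
If $X$ is an exceptional smooth plane curve of degree $d\ge4$, then in
suitable coordinates $(d,\Aut(X))$ is admissible and $K$ satisfies the
corresponding field condition.

Conversely, if $(d,G)$ is admissible and $K$ satisfies the corresponding field
condition, then there is an exceptional smooth plane curve of degree $d$ with
automorphism group $G$. In case \textup{(I)} with $q>1$, this is asserted for
a suitable group $G$ of the given type $(q,a,b)$.
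\end{main}

The last qualification is there because the groups $P$ can vary in continuous
families; Remark~\ref{whichP} says which of them occur. Here are some special
cases.
\begin{itemize}
\item If an exceptional smooth plane curve has an automorphism of order $p$,
then $p$ is odd and $2p^2\mid d$. Conversely, type $(p,1,1)$ occurs in all
these degrees over the perfect closure of $\F_p(t)$. As far as we know, these
are the first examples of the last kind on Huggins's list.
\item In characteristic $2$ only the groups $T_\gamma$ occur.
\item Over $\mathbb Q$ all admissible pairs occur. Over $\mathbb R$ exactly
those of (I) and (IV) occur. This lists the automorphism groups of the
pseudoreal smooth plane curves of every degree.
\item The only group in degree $4$ has order $2$. In degree $6$ there are six
groups, of orders $2$, $3$, $4$, $6$, $18$ and $36$. The diagonal group
$(\Z/3\Z)^2$ is admissible exactly when $9\mid d$.
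\end{itemize}

In Section~1 we express definability as the splitting of a group of semilinear
transformations. In Section~2 we find the groups of order prime to $p$ for
which splitting can fail. In characteristic $0$ the outcome of that section is
contained in \cite{Br,BY}; we give a proof that works for all $p$. In
Section~3 we show that exceptional curves give admissible pairs. In Section~4
we construct the curves and derive the field conditions.

\section{Fields of moduli and descent groups}

The group $\Pi:=\PGL_3(F)\rtimes\Gamma$ acts on the points, the curves and the
function field of $\PP^2_F$. We put $Q:=[0:0:1]$ and
$\iota:=\diag(-1,-1,1)$, and we embed $\GL_2(F)$ in $\PGL_3(F)$ by letting it
act on $x,y$. A finite group is \emph{tame} if $p$ does not divide its order.
A \emph{flag} is a point together with a line through it. By ``Hilbert 90'' we
mean that a finite-dimensional $F$-vector space with a continuous semilinear
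action of $\Gamma$ has a basis of fixed vectors.

\begin{df}
A \emph{descent group} is a subgroup $E\subset\Pi$ that contains an open
subgroup of $\Gamma$ and maps onto $\Gamma$ with finite \emph{kernel}
$G=E\cap\PGL_3(F)$. It is a profinite group. We say that $E$ \emph{splits} if
$E\to\Gamma$ has a continuous homomorphic section.
\end{df}

Let $X\subset\PP^2_F$ be a smooth curve of degree $d\ge4$ and let $E_X$ be its
stabilizer in $\Pi$. Isomorphisms between such curves are linear \cite{Ch,Ha}.
So $X$ has field of moduli $K$ if and only if $E_X$ is a descent group, and
the kernel is then $\Aut(X)$. By Weil's descent criterion, \emph{$X$ is
exceptional if and only if $E_X$ is a nonsplit descent group.}

\begin{lem}\label{frattini}
Suppose that a descent group $E$ permutes a set of points, of flags, or of
subgroups of its kernel $G$, and that $G$ is transitive on this set. Then the
stabilizer $E_1$ of an element is a descent group. If $E$ is nonsplit, so is
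$E_1$.
\end{lem}
\begin{proof}
We have $E=GE_1$, and a section of $E_1$ is a section of $E$.
\end{proof}

Let $M$ be the character lattice of $T$. For a finite group $G\subset T$, let
$\Lambda(G)\subset M$ be the character lattice of $T/G$. Such a group is
always $\Gamma$-stable. For a continuous homomorphism $\rho$ from $\Gamma$ to
the group $S_3$ of permutation matrices, let $T_\rho$ be the twist of $T$ by
$\rho$. So $T_\rho=(R_{L/K}\Gm)/\Gm$, where $L$ is the cubic \'etale algebra
defined by $\rho$. The next lemma should be compared with
\cite[Theorem 1.6]{BY}.

\begin{lem}\label{torus}
Let $G\subset T$ be finite and normalized by $\rho(\Gamma)$. The descent
groups $E$ with kernel $G$ that permute the coordinate points through $\rho$
correspond to the continuous cocycles $\Gamma\to(T_\rho/G)(F)$. Such an $E$
splits if and only if its class $c(E)\in H^1(K,T_\rho/G)$ comes from
$H^1(K,T_\rho)$. In particular, $E$ splits if $\rho(\Gamma)$ permutes a basis
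of $\Lambda(G)$.
\end{lem}
\begin{proof}
The elements of $E$ above $\sigma\in\Gamma$ form a coset
$Gt_\sigma\rho(\sigma)\sigma$ with $t_\sigma\in T$. Such cosets form a group
exactly when $t_\sigma$ is a cocycle modulo $G$. Sections are lifts of this
cocycle to $T_\rho$, and coboundaries always lift. Finally, $H^1$ vanishes for
a torus whose character lattice has a permuted basis.
\end{proof}

\begin{lem}\label{flag}\hfill
\begin{enumerate}
\item[(a)] Let $E\to E'$ be a continuous surjection of descent groups over
$\Gamma$ whose kernel is a $p$-group. Then $E$ splits if and only if $E'$
does.
\item[(b)] A descent group that fixes a flag splits.
\item[(c)] A point fixed by a nonsplit descent group $E\subset E_X$ does not
lie on $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) holds because $\Gamma$ has $p$-cohomological dimension at most $1$
\cite[II.2.2 and I.3.4]{Se}. In (b) we may assume that $E$ is triangular.
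Passing to diagonal parts gives a descent group $E'$ with $\rho$ trivial,
which splits by Lemma~\ref{torus}. The kernel of $E\to E'$ is finite and
unipotent, so $E$ splits by (a). For (c), apply (b) to the point and its
tangent line.
\end{proof}

Suppose that $E$ fixes a point, and let $Y\cong\PP^1$ be the pencil of lines
through it. The action of $\Gamma=E/G$ on $Y/G$ defines a conic $C_E$ over
$K$. This is the canonical model of D\`ebes and Emsalem \cite{DE}, used in a
similar way in \cite{Hu,Br}.

\begin{lem}\label{conic}
A descent group $E$ that fixes a point splits if and only if
$C_E(K)\ne\varnothing$. If $p=2$, every descent group that fixes a point or a
line splits.
\end{lem}
\begin{proof}
A point of $C_E(K)$ is an $E$-stable $G$-orbit in $Y$. If there is one, $E$
splits by Lemmas~\ref{frattini} and~\ref{flag}(b). Conversely, a section makes
$\Gamma$ act semilinearly on the tangent plane at the fixed point. By
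Hilbert~90 it fixes an element of $Y$, whose $G$-orbit is $E$-stable. If $p=2$
then $\Br(K)[2]=0$ since $K$ is perfect, so every conic has a $K$-point. The
case of a line follows by passing to the dual plane.
\end{proof}

\section{Finite subgroups of $\PGL_3$}

\subsection{Diagonal groups}
The weight identifies $M$ with the ideal $\pi\OO$, where $\pi:=1-\zeta$.
Cyclic permutations of the coordinates act by powers of $\zeta$, so the
sublattices that they preserve are ideals. We have
$\Lambda(T_\gamma)=3\gamma\OO$. We also write $(i,j)$ for the character
$(x/z)^i(y/z)^j$. Then $\Lambda(D_{a,b})$ is
\[\Lambda_{a,b}:=\Z(a,a)\oplus\Z(b,-b)=\{(i,j): 2a\mid i+j,\ 2b\mid i-j\}.\]

\begin{lem}\label{lattice}
Let $\Lambda\subset M$ be a sublattice of finite index that is stable under
the transposition of $x$ and $y$. Then either the transposition permutes a
basis of $\Lambda$, or $\Lambda=\Lambda_{a,b}$ for some $a,b$. No
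$\Lambda_{a,b}$ is an ideal.
\end{lem}
\begin{proof}
A lattice of rank $2$ with a reflection either has a permuted basis or is the
direct sum of its two eigenlattices. In the second case it has an orthogonal
basis in $\mathbb C$, hence at most four shortest vectors. A nonzero ideal
has six.
\end{proof}

\subsection{Hessian groups}\label{hess}
We recall some classical facts; see \cite{AD} and \cite[\S2.3]{Hu}. Assume
that $p\ne3$ and let $\omega\in F$ be a primitive cube root of unity. Let $R$
be the transposition of $y$ and $z$, and let
\[S:=\diag(1,\omega,\omega^2),\qquad
V:=\begin{bmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{bmatrix}.\]
The group $\G_9$ is generated by $S$ and the cyclic permutations. Up to
conjugacy it is the only tame finite abelian subgroup of $\PGL_3(F)$ that is
not diagonalizable (for $p=3$ there is none), and it is its own centralizer.
Its normalizer $\G_{216}\cong\G_9\rtimes\SL_2(\F_3)$ is the group of all
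projective transformations preserving the Hesse pencil, spanned by
\[\phi:=xyz,\qquad\psi:=x^3+y^3+z^3.\]
The singular members of the pencil are four triangles. The group $\G_9$ is
transitive on the vertices of each, and simply transitive on the nine base
points. Put $\G_{18}:=\langle\G_9,R\rangle$ and
$\G_{36}:=\langle\G_9,V\rangle$. Then $\G_{216}/\G_{18}$ permutes the four
triangles as $A_4$. The normalizer $\G_{72}$ of $\G_{36}$ is the inverse image
of the four-group. All of these groups are $\Gamma$-stable.

\begin{lem}\label{normalizer}
The normalizer in $\Pi$ of a group of type $(q,a,b)$ fixes $Q$. That of
$T_\gamma$ permutes the coordinate points transitively. Those of $\G_{18}$ and
$\G_{36}$ lie in $\G_{216}\rtimes\Gamma$. In particular, groups from different
cases \textup{(I)--(IV)} are not conjugate.
\end{lem}
\begin{proof}
If $q>1$ or $b=1$, then $Q$ is the only isolated fixed point of the group. If
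$q=1$ and $b>1$, the fixed points are the three coordinate points. The
normalizer then acts on them through a group that contains the transposition
of $x$ and $y$ but, by Lemma~\ref{lattice}, no $3$-cycle. The group $T_\gamma$
contains $T_1=\langle S\rangle$, so its fixed points are the coordinate
points, and it is normalized by the cyclic permutations. Finally, $\G_9$ is
characteristic in $\G_{18}$ and $\G_{36}$.
\end{proof}

\subsection{Nonsplit descent groups with tame kernel}
The first lemma is a form of \cite[Theorem 1.4]{BY}.

\begin{lem}\label{point}
Let $E$ be a nonsplit descent group with tame kernel $G$ that fixes $Q$. Then
$p\ne2$, and after a change of coordinates fixing $Q$ we have $G=D_{a,b}$. If
$b>1$, then $E$ interchanges the lines $x=0$ and $y=0$.
\end{lem}
\begin{proof}
By Lemma~\ref{conic}, $p\ne2$ and $C_E(K)=\varnothing$. By Maschke's theorem
we may assume that $G\subset\GL_2(F)$. If the image of $G$ in $\PGL_2(F)$ were
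not cyclic, $Y\to Y/G$ would have three branch points. Then $C_E$ would have a
divisor of odd degree, hence a $K$-point. So the image is cyclic, $G$ is
abelian, and we may assume that $G\subset T$.

The group $E$ acts semilinearly on the tangent plane $\Theta$ at $Q$, and it
fixes no line of $\Theta$ by Lemma~\ref{flag}(b). Suppose that $G$ acts on
$\Theta$ as the group $\mu_n$ of scalars. If $n$ were odd, $G$ would act
trivially on $\Theta\otimes(\det\Theta)^{(n-1)/2}$, and Hilbert~90 would give
an $E$-stable line. So $n=2a$ and $G=D_{a,1}$.

Otherwise $G$ has exactly two eigenlines in $\Theta$, and $E$ interchanges
them. So $G$ acts nontrivially on both, and its fixed points in $\PP^2$ are
the coordinate points. Hence $E$ permutes these points through the
transposition of $x$ and $y$. By Lemmas~\ref{torus} and~\ref{lattice},
$\Lambda(G)=\Lambda_{a,b}$.
\end{proof}

If $\rho(\Gamma)$ is transitive, let $K_\rho$ be the fixed field of
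$\rho^{-1}(A_3)$, so that $[K_\rho:K]\le2$. For $\alpha\in\OO$, let $[\alpha]$
be the endomorphism of $T$ that induces multiplication by $\alpha$ on $M$. As
an endomorphism of $T_\rho$ it is defined over $K_\rho$.

\begin{lem}\label{triangle}
Let $E$ be a descent group with tame kernel $G$ that permutes the coordinate
points transitively. Then $E$ is nonsplit if and only if $G=T_\gamma$ for some
$\gamma$ and $c(E)$ is nonzero over $K_\rho$.
\end{lem}
\begin{proof}
The lattice $\Lambda(G\cap T)$ is an ideal $\alpha\pi\OO$. The image of $G$ in
$S_3$ is normal in a transitive group, so it is $S_3$, $A_3$ or trivial. In
the first case $G$ is transitive on the six coordinate flags, so $E$ splits.
In the second case the stabilizer of $Q$ is a descent group with kernel
$G\cap T$. It splits by Lemmas~\ref{torus} and~\ref{lattice}, so $E$ splits.

Now let $G\subset T$, so that $G=\ker[\alpha]$. By the same two lemmas, the
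stabilizer of $Q$ splits over the cubic field $L$. So the class of the
extension $E$ in $H^2(\Gamma,G)$ is killed by $3$, and $E$ splits if and only
if it splits over $K_\rho$. We may therefore assume that $K=K_\rho$. Then
$[\alpha]$ identifies $T_\rho/G$ with $T_\rho$, and $E$ splits if and only if
$c(E)\in[\alpha]H^1(K,T_\rho)$.

The map $[\pi]$ is $u\mapsto u/\tau(u)$ for a generator $\tau$ of $\Gal(L/K)$.
It factors through $R_{L/K}\Gm$, so
\begin{equation}\label{killed}
[\pi]H^1(K_\rho,T_\rho)=0.
\end{equation}
Hence $[\alpha]$ is bijective on this group if $\pi\nmid\alpha$, and zero if
$\pi\mid\alpha$. The last condition says that $\alpha\pi\OO=3\gamma\OO$ for
some $\gamma$.
\end{proof}

\begin{prop}\label{tame}
Let $E$ be a nonsplit descent group with tame kernel $G$. In suitable
coordinates, either $E$ is as in Lemma~\ref{point}, or $E$ is as in
Lemma~\ref{triangle} with $G=T_\gamma$, or $p\nmid6$ and $G$ is $\G_{18}$ or
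$\G_{36}$.
\end{prop}
\begin{proof}
Clearly $G\ne1$. Suppose first that $G$ has an abelian subgroup $A\ne1$ that
is normal in $E$. If $A$ is diagonalizable, its fixed locus consists of three
noncollinear points, or of a point and a line. So $E$ fixes a point or
permutes the vertices of a triangle transitively, and one of the last two
lemmas applies.

Otherwise we may assume that $A=\G_9$, so that
$E\subset\G_{216}\rtimes\Gamma$. The stabilizer of a base point of the pencil
is a nonsplit descent group with kernel isomorphic to
$G/\G_9\subset\SL_2(\F_3)$. By Lemma~\ref{point} this kernel is abelian of
even order, so it is cyclic of order $2$, $4$ or $6$. The first two cases give
$\G_{18}$ and $\G_{36}$, up to conjugacy. In the third, $G$ preserves exactly
one of the four triangles. Then so does $E$, contrary to
Lemma~\ref{triangle}.

It remains to show that $G$ is solvable, since we can then take for $A$ the
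last nontrivial term of its derived series. Groups of odd order are solvable
by the Feit--Thompson theorem, so assume that $G$ has a Sylow $2$-subgroup
$\Sigma\ne1$. By Lemma~\ref{frattini}, $N_E(\Sigma)$ is a nonsplit descent
group, and the center of $\Sigma$ is normal in it. So $N_G(\Sigma)$ is one of
the groups found above. It is not $\G_{18}$ or $\G_{36}$, which have no
nontrivial normal $2$-subgroup. Hence it is abelian. By Burnside's transfer
theorem $G$ has a normal $2$-complement, so $G$ is solvable.
\end{proof}

\section{Conditions for definability over the field of moduli}

Throughout this section $X$ is a smooth plane curve of degree $d\ge4$ over
$F$, with equation $f=0$. An \emph{elation} is a unipotent element $\ne1$ of
$\PGL_3(F)$ that fixes a line pointwise. This line is its \emph{axis}. The
lines that it preserves are those through one point of the axis, its
\emph{center}.

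\subsection{Elations of smooth plane curves}

\begin{lem}\label{axis}
Let $p>2$. Elations in $\Aut(X)$ with the same axis have the same center.
\end{lem}
\begin{proof}
Let the axis be $z=0$, and write $f(x,y,1)=g_d+g_{d-1}+\cdots$ with $g_i$
homogeneous of degree $i$. If the lemma fails, this polynomial is invariant
under translation by two linearly independent vectors. For each such vector
$v$, the terms of degrees $d-1$ and $d-2$ give
\[\partial_vg_d=0,\qquad \partial_vg_{d-1}+\tfrac12\partial_v^2g_d=0.\]
So all first partial derivatives of $g_d$ and $g_{d-1}$ vanish. As $g_d\ne0$,
Euler's relation gives $p\mid d$, and then $g_{d-1}=0$. Thus $X$ is singular
where it meets $z=0$, a contradiction.
\end{proof}

\begin{lem}\label{center}
Let $p>2$. Suppose that $\Aut(X)$ contains two elations with center $Q$ and
different axes. Then $\Aut(X)$ fixes $Q$ and no other point.
\end{lem}
\begin{proof}
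The group $P$ generated by the two elations fixes only $Q$. Suppose that
$g(Q)\ne Q$ for some $g\in\Aut(X)$. Then $H:=\langle P,gPg^{-1}\rangle$ fixes
no point of $\PP^2$, and it preserves the line $l$ through $Q$ and $g(Q)$. It
acts on the affine plane $\PP^2\setminus l$ with linear parts in $\SL_2(F)$.
It contains no translations other than $1$, since by Lemma~\ref{axis} these
would have a common center, which $H$ would fix. So $H$ embeds in $\SL_2(F)$.

By Dickson's classification \cite[Lemma 2.2.1]{Hu}, a finite subgroup of
$\PGL_2(F)$ of odd order fixes a point of $\PP^1$. Since $H$ fixes no point of
$l$, it contains an involution. This involution has linear part $-1$. So it is
central in $H$ and has exactly one fixed point off $l$. Then $H$ fixes that
point, a contradiction.
\end{proof}

\subsection{Equations}
Let $P$ be a finite $D_{a,b}$-stable additive group of linear forms in $x,y$,
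possibly zero, and put
\[N:=\prod_{\ell\in P}(z+\ell).\]
Division by $N$ shows that the $P$-invariant polynomials are the polynomials
in $x,y,N$.

\begin{lem}\label{equation}
Suppose that $P\rtimes D_{a,b}\subset\Aut(X)$ and $Q\notin X$. Then $f$ is a
linear combination of forms $x^iy^jN^k$ with $(i,j)\in\Lambda_{a,b}$.
Moreover, $2a|P|$ divides $d$, and $2b$ divides $d$ or $d-2$.
\end{lem}
\begin{proof}
The matrices of the group fix the vector $(0,0,1)$, at which $f$ does not
vanish. So they fix $f$, which gives the first claim. A power of $N$ must
occur in $f$, so $|P|$ divides $d$. Since $N\nmid f$ there is a term with
$k=0$, so $2a\mid d$. Note that $2a$ is prime to $|P|$. Since $X$ is not
singular at $[1:0:0]$, one of $x^d$, $x^{d-1}y$, $x^{d-1}z$ occurs in $f$.
The last does not, because $d-1$ is odd. So $(d,0)$ or $(d-1,1)$ lies in
$\Lambda_{a,b}$.
\end{proof}

\subsection{Automorphism groups of exceptional curves}

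\begin{prop}\label{wild}
Suppose that $X$ is exceptional and that $G:=\Aut(X)$ is not tame. Then $p$ is
odd, and in suitable coordinates $(d,G)$ is admissible of case \textup{(I)}
with $q>1$.
\end{prop}
\begin{proof}
Let $E=E_X$ and let $P$ be a Sylow $p$-subgroup of $G$.

\emph{The structure of $G$.} The fixed locus of $P$ is a point or a line, and
it is preserved by the nonsplit descent group $N_E(P)$. So $p$ is odd by
Lemma~\ref{conic}. If the fixed locus were a line, $N_E(P)$ would fix a flag
by Lemma~\ref{axis}. So it is a point, which we take to be $Q$. If $P$ acted
nontrivially on the lines through $Q$, it would fix exactly one of them, and
again $N_E(P)$ would fix a flag. So the nontrivial elements of $P$ are
elations $z\mapsto z+\ell$, and the forms $\ell$ span $U:=Fx+Fy$. We regard
$P$ as a subgroup of $U$. By Lemma~\ref{center}, $E$ fixes $Q$, and so
$Q\notin X$.

The action on the tangent plane at $Q$ maps $E$ onto a descent group
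$E_0\subset\GL_2(F)\rtimes\Gamma$. The kernel of this map is a $p$-group
containing $P$, so it equals $P$. Thus $E_0$ has tame kernel, and it is
nonsplit by Lemma~\ref{flag}(a). By Lemma~\ref{point} we may take its kernel
to be $D:=D_{a,b}$. The elements of $G$ that map to $\iota$ are involutions,
and they form one conjugacy class under $P$. After adding a form in $x,y$ to
$z$, one of them is $\iota$. Then $E=P\rtimes C_E(\iota)$ and
$C_E(\iota)=E_0$. So $G=P\rtimes D$, and the semilinear action of $E_0$ on $U$
preserves $P$.

\emph{The order of $P$.} Let $m=2\operatorname{lcm}(a,b)$ and
$k=\F_p(\mu_m)\subset F$. The characters $s$ and $t$ of $D$ both have order
$m$.

Suppose that $b=1$. Then $D$ consists of scalars, and $P$ is a $k$-subspace of
$U$, of dimension $r$ say. If $r$ were odd, $D$ would act trivially on the
semilinear $E_0$-module
\[U\otimes(\det U)^{(r-1)/2}\otimes
\bigl(F\otimes_k{\textstyle\bigwedge^r_k}P\bigr)^{-1}.\]
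By Hilbert~90, $E_0$ would then fix a flag. So $r$ is even, and $|P|=q^2$ with
$q=|k|^{r/2}\equiv1\pmod m$.

Suppose that $b>1$. As $\F_p[D]$-modules, $Fx$ and $Fy$ are sums of copies of
the simple modules $kx$ and $ky$. If these are not isomorphic, then
$P=(P\cap Fx)\oplus(P\cap Fy)$. The summands are $k$-vector spaces, and $E_0$
interchanges them. So they have the same order $q\equiv1\pmod m$. If
$kx\cong ky$, then $t=s^r$ on $D$ for some power $r$ of $p$ with
$1\le r<|k|$. This means that $r\equiv1\pmod{2a}$ and $r\equiv-1\pmod{2b}$.
So $r\ne1$ and $r^2\equiv1\pmod m$, whence $|k|=r^2$. Since $|P|$ is a power
of $|k|$, we get $|P|=q^2$ with $q$ a power of $r$. In every case
$q\equiv1\pmod{2a}$ and $q\equiv\pm1\pmod{2b}$.

\emph{The remaining conditions.} Suppose that $\gcd(a,b)>1$. Then $D$ contains
an element $g=\diag(\eta,1,1)\ne1$. So $P$ contains a nonzero multiple of $x$,
which gives an elation with center $Q$ and axis $x=0$. This elation preserves
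the tangent line at any point of $X$ on its axis. As $Q\notin X$, that tangent
line is $x=0$. Then $g$ fixes a point of $X$ and acts trivially on the tangent
space of $X$ there, which is impossible for an automorphism $\ne1$ of order
prime to $p$. So $\gcd(a,b)=1$. The conditions on $d$ follow from
Lemma~\ref{equation}.
\end{proof}

\begin{thm}\label{necessary}
If $X$ is exceptional, then $(d,\Aut(X))$ is admissible in suitable
coordinates.
\end{thm}
\begin{proof}
Let $E=E_X$ and $G=\Aut(X)$. By Proposition~\ref{wild} we may assume that $G$
is tame. By Proposition~\ref{tame} there are three cases.

(i) $G=D_{a,b}$. Then $Q\notin X$, and Lemma~\ref{equation} gives the
divisibility conditions. Write $d=2e$. Suppose that $4b>d$, and that we do not
have both $a=1$ and $2b=d-2$. Then $2b=d$, or $2b=d-2$ and $2a\nmid d-2$. In
either case the only monomials $x^iy^jz^k$ with $i\ne j$ that can occur in $f$
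are $x^{e+b}y^{e-b}$ and $x^{e-b}y^{e+b}$. Both do occur, since $X$ is not
singular at $[1:0:0]$ or $[0:1:0]$. So
$(x,y)\mapsto(\kappa y,\kappa^{-1}x)$ preserves $f$ for a suitable $\kappa$,
a contradiction. If $4b\le d$ and $(d,a)=(4,2)$, then $f=z^4+f_0(x,y)$ with
$f_0$ squarefree. The four-group of $\PGL_2(F)$ that preserves the zeros of
$f_0$ gives automorphisms outside $G=D_{2,1}$, again a contradiction.

(ii) $G=T_\gamma$. We work over $K_\rho$ with the notation of
Lemma~\ref{triangle}. So $\alpha\pi=3\gamma$, and
$c(E)\in H^1(K_\rho,T_\rho)$ is the nonzero class of the cocycle
$[\alpha]t_\sigma$. We claim that $3\gamma$ divides the weight $w$ of every
monomial of $f$.

We may assume that $w\ne0$. The three cyclic permutations of the monomial all
occur in $f$, and their ratios generate the lattice $w\pi\OO$. These ratios
are fixed by $G$, so $w=\alpha\beta$ with $\beta\in\OO$. After a diagonal
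change of coordinates, which does not alter $c(E)$, we may assume that the
three monomials have coefficient $1$. Then each $t_\sigma$ fixes their ratios,
so $[w]t_\sigma=1$. Thus $[\beta]c(E)=0$. By \eqref{killed} this forces
$\pi\mid\beta$, which proves the claim.

One of $x^d$, $x^{d-1}y$, $x^{d-1}z$ occurs in $f$. The last two have weights
$d-1+\zeta^{\pm1}$, which are not divisible by $3$. So $3\gamma\mid d$. If
$d/3\gamma$ were a unit, $f$ would be a combination of $x^d$, $y^d$, $z^d$ and
$(xyz)^{d/3}$. After rescaling the coordinates it would be invariant under
permutations, a contradiction.

(iii) $G=\G_{18}$ or $\G_{36}$. The scalar $\omega$ is a commutator of
matrices that preserve $f$ up to scalars, so $3\mid d$. The stabilizer in $E$
of a base point of the Hesse pencil is nonsplit, so that point is not on $X$.
By Lemmas~\ref{point} and~\ref{equation}, $d$ is even.
\end{proof}

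Huggins also considers the field of moduli of a curve over an arbitrary field,
defined as the intersection of its fields of definition. By
\cite[Theorem 1.6.9]{Hu}, a curve is definable over this field if it is
definable over its field of moduli relative to every Galois extension $F/K$
with $F$ algebraically closed. So we obtain the following.

\begin{cor}
A smooth plane curve of degree $d\ge4$ over any field is definable over its
field of moduli, unless its geometric automorphism group is conjugate to a
group $G$ with $(d,G)$ admissible. \qed
\end{cor}

\section{Construction of curves not definable over their fields of moduli}

Throughout this section $(d,G)$ is an admissible pair.

\subsection{Spaces of invariant forms}
In each case we choose a form $h$ of degree $d$ whose divisor is preserved by
the normalizer of $G$ in $\Pi$, and we put
\[W:=\{f : f\text{ is a form of degree $d$ and $f/h$ is fixed by }G\}.\]
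A \emph{general} $f\in W$ is one outside a suitable proper Zariski closed
subset.

\emph{Case} (I). Write $d=2e=nq^2$ and let $h:=N^n$. The lines $z+\ell=0$,
$\ell\in P$, are the axes of the involutions in $G$ with isolated fixed point
$Q$, so the normalizer permutes them. The space $W$ consists of the forms
$f=\sum f_k(x,y)N^k$, where $2a\mid k$ and $f_k$ is a $D_{a,b}$-invariant form
of degree $d-kq^2$. If $q>1$ then $4b\le2q+2\le d$. So in all cases $4b\le d$,
or $a=q=1$ and $2b=d-2$. In particular $b<e$, and $W$ contains
\[W_1:=\langle x^{e+b}y^{e-b},\ x^ey^e,\ x^{e-b}y^{e+b}\rangle,\]
a space of binary forms divisible by $xy$.

\emph{Case} (II). Write $d=3e$ and let $h:=(xyz)^e$. The weights of the
monomials of degree $d$ are the points of $\pi\OO$ in the triangle with
vertices $d,d\zeta,d\zeta^2$. The space $W$ is spanned by the monomials with
weight in $3\gamma\OO$. These include $h$, $x^d$, $y^d$, $z^d$, and six
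\emph{hexagon monomials}, whose weights are the associates of $3\gamma$.
Indeed, if $|d/3\gamma|\ge2$ these six points lie in the inscribed disc. If
$|d/3\gamma|=\sqrt3$ they are the weights of the permutations of $x^{2e}y^e$.

\emph{Cases} (III) \emph{and} (IV). Write $d=6k$ and let $h:=\theta^k$, where
\[\theta:=x^6+y^6+z^6-10(x^3y^3+y^3z^3+z^3x^3).\]
The sextic $\theta=0$ is preserved by $\G_{216}$, and $\phi/\psi$ and
$\psi^2/\theta$ generate the field of $\G_{18}$-invariant functions
\cite{AD}. Since $p\nmid6$, the sextic is smooth: it is the inverse image
under $[x^3:y^3:z^3]$ of a smooth conic that meets the coordinate triangle
transversally. It contains no base point of the Hesse pencil, because
$\theta(0,1,-1)=12$. We have
\[\phi\circ V=\psi-3\phi,\qquad\psi\circ V=3\psi+18\phi,\qquad
\theta\circ V=-27\theta.\]
So the cubics $A,B:=\psi+(-3\pm3\sqrt3)\phi$, which are smooth, are
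eigenvectors of $V$ with eigenvalues $\pm3\sqrt3$. Hence $V$ fixes $AB/\theta$
and negates $A^2/\theta$ and $B^2/\theta$. It follows that $W$ contains the
forms $A^iB^j\theta^{k-(i+j)/2}$ with $i+j\le2k$ and $i\equiv j\pmod4$. In
case (III) it also contains $A^2\theta^{k-1}$.

\begin{lem}\label{smooth}
A general $f\in W$ defines a smooth curve.
\end{lem}
\begin{proof}
For $u\in\PP^2$, let $r(u)$ be the codimension in $W$ of the space of forms
vanishing to order at least $2$ at $u$. If $g\in W$ and $g(u)\ne0$, then
$r(u)-1$ is the dimension of the span of the differentials at $u$ of the
functions $f/g$, $f\in W$. By a count of dimensions it suffices to show that
$r\ge1$ everywhere, $r\ge2$ outside a finite set, and $r=3$ generically.

(I) The functions $(x/y)^b$ and $(xy)^{aq^2}/N^{2a}$ are ratios of elements of
$W$. Their differentials are generically independent, because
$\partial N/\partial z\ne0$. The space $W_1$ shows that $r\ge2$ where
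$xy\ne0$. We treat the line $x=0$; the line $y=0$ is handled in the same way.
We have $r\ge1$ on it, since $h(Q)\ne0$ and $W$ contains $y^d$ or $xy^{d-1}$.
It remains to find $g\in W$ such that $g/h$ has nonzero differential at a
general point of this line.
\begin{itemize}
\item If $2b\mid d-2$, take $g=xy^{d-1}$.
\item If $2b\mid d$ and $q=1$, take $g=y^mz^{d-m}$ with
$m=2\operatorname{lcm}(a,b)$.
\item If $2b\mid d$ and $q>1$, then $\gcd(a,b)=1$ and $2ab\mid n$. Choose
$0<j\le2ab$ with $j\equiv0\pmod{2a}$ and $j\equiv2\pmod{2b}$, and take
$g=xy^{jq^2-1}N^{n-j}$.
\end{itemize}

(II) Since $x^d,y^d,z^d\in W$, we have $r\ge1$. The hexagon monomials divided
by $h$ generate $\Lambda(G)$, and $T\to T/G$ is \'etale. So $r=3$ where
$xyz\ne0$. Let $j$ be the least positive integer with $3\gamma\mid j\pi$. It
divides both $d$ and $|G|$. So $y^jz^{d-j}\in W$ and $p\nmid j$, and $r\ge2$
at a general point of $x=0$. The same holds for the other coordinate lines.

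(III) and (IV). If $k=1$ then $\theta$ is a smooth member of $W$, so let
$k\ge2$. At a zero of $\theta$ we have, say, $B\ne0$. One of $B^{2k}$ and
$AB^{2k-1}$ lies in $W$, so $r\ge1$ everywhere. The function
$(A/B)^2=A^{k+2}B^{k-2}/A^kB^k$ shows that $r\ge2$ where $AB\ne0$, except
perhaps at the vertices of the four triangles. The function $AB/\theta$ shows
that $r\ge2$ at general points of $A=0$ and $B=0$. These two functions have
generically independent differentials, since $F(\PP^2)$ is separable over the
field that they generate.
\end{proof}

\subsection{The automorphism group of a general member}
Fix a bound $n_0$ for the orders of the automorphism groups of the smooth
plane curves of degree $d$ over $F$. For $g\in\PGL_3(F)$, the forms in $W$
that $g$ preserves up to a scalar make up a finite union $W^g$ of linear
subspaces. Let $\delta(g)$ be the codimension of $W^g$ in $W$. We call a
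subgroup of $\PGL_3(F)$ \emph{irreducible} if it fixes no point and no line.

\begin{lem}\label{count}\hfill
\begin{enumerate}
\item[(a)] Let $Z\subset\PGL_3(F)$ be constructible. For general $f\in W$, no
$g\in Z$ with $\delta(g)>\dim Z$ preserves the curve $f=0$.
\item[(b)] The irreducible groups of order at most $n_0$ that contain $G$ all
lie in one constructible set, of dimension at most that of the centralizer
$C(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the pairs $(g,f)$ with $g$ as stated and $f\in W^g$ form a
constructible set of dimension less than $\dim W$.

A finite group has finitely many irreducible representations. Applying this to
inverse images in $\SL_3(F)$, we see that the irreducible groups of order at
most $n_0$ form finitely many conjugacy classes. For a representative $H$, the
set $\{u:u^{-1}Gu\subset H\}$ is a finite union of cosets $C(G)u_i$. So the
groups in (b) lie in finitely many orbits of $C(G)$ acting by conjugation.
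\end{proof}

\begin{lem}\label{stab}
In case \textup{(I)}, let $X$ be defined by a general $f\in W$. Then the
stabilizer $H$ of $Q$ in $\Aut(X)$ is $G$.
\end{lem}
\begin{proof}
We first show that $H$ contains no elation $z\mapsto z+\ell$ with
$\ell\notin P$. For such an $\ell$ the form $\nu:=N(x,y,\ell)$ is nonzero, and
$f(x,y,\ell)=f(x,y,0)$ gives $\sum_{k>0}f_k\nu^k=0$. If $n=2a$ this forces
$f_n=0$. If $n>2a$, it determines $f_{2a}$ from the other $f_k$. The form
$f_{2a}$ has degree $d-2aq^2\ge2b$, so it varies in a space of dimension at
least $3$. Since $\ell$ has two parameters, Lemma~\ref{count}(a) applies.

So $P$ is the kernel of the action of $H$ on the tangent plane at $Q$. As in
Proposition~\ref{wild}, $H=P\rtimes C_H(\iota)$ with
$C_H(\iota)\subset\GL_2(F)$. An element $g$ of $C_H(\iota)$ fixes $N$ and $f$,
hence every $f_k$. We must show that $g\in D_{a,b}$.

Put $u=f_0f_2$ if $a=q=1$ and $2b=d-2$, and $u=f_0$ otherwise. The image of
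$D_{a,b}$ in $\PGL_2(F)$ is $\mu_b$. The zeros of $u$ are $r$ general orbits
of $\mu_b$, together with possibly $0$ and $\infty$ when $b>1$. By
admissibility $r\ge4$, and $r\ge6$ if $b=1$.

Let $\bar g\in\PGL_2(F)\setminus\mu_b$ have order at most $n_0$, and suppose
that $\langle\bar g,\mu_b\rangle$ is finite, of order $jb$. A zero set as
above that is stable under this group contains at most $r/j$ free orbits, and
there are only finitely many other orbits. So such sets depend on at most
$r/j$ parameters. The element $\bar g$ depends on at most two parameters. If
$j=2$ and $b>1$ it normalizes $\mu_b$, and so depends on at most one. Now
$2+r/3<r$ and $1+r/2<r$ for $r\ge4$, and $2+r/2<r$ for $r\ge6$. So a general
zero set is preserved by no such $\bar g$.

Hence, modulo $D_{a,b}$, the element $g$ is a scalar $s$. It fixes the nonzero
form $f_{n-2a}$ of degree $2aq^2$. So $s^{2a}=1$ and $g\in D_{a,b}$.
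\end{proof}

\begin{prop}\label{general}
If $X$ is defined by a general $f\in W$, then $\Aut(X)=G$.
\end{prop}
\begin{proof}
Let $G'=\Aut(X)\supset G$, and let $N(T)$ be the normalizer of $T$, which has
dimension $2$.

(I) By Lemma~\ref{stab} it suffices to show that $G'$ fixes $Q$. If $q>1$ this
is Lemma~\ref{center}, so let $q=1$. Suppose that $g(Q)\ne Q$. Then $g$
preserves at most one line through $Q$, and a nonzero binary form in $W^g$
must be a power of that line. So $W^g\cap W_1=0$ and $\delta(g)\ge3$. If $b=1$
then $W$ contains all binary forms of degree $d$, and $\delta(g)\ge d\ge4$.

Let $b=1$. The involutions of $\PGL_3(F)$ form an irreducible variety of
dimension $4$. Those $\iota'$ for which $\iota\iota'$ has order at most $n_0$
form a proper closed subset. By Lemma~\ref{count}(a), all $G'$-conjugates of
$\iota$ fix $Q$. So they lie in the cyclic group $G$. Thus $\iota$ is central
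in $G'$, and $G'$ fixes $Q$.

Let $b>1$. Then $C(G)$ has dimension $2$. If $G'$ were irreducible, it would
fix $Q$ by Lemma~\ref{count}, which is absurd. So $G'$ lies in the stabilizer
$J$ of a coordinate point or line, a connected group of dimension $6$. If this
point or line is $Q$ or $z=0$, the $J$-conjugacy class of $\iota$ has
dimension $2$. Otherwise the class has dimension $3$, and $\iota$ is not
central in the Levi subgroup of $J$, so the order of $\iota\iota'$ is
unbounded on the class. In both cases the $G'$-conjugates of $\iota$ lie in a
set of dimension at most $2$ that is independent of $f$. So they fix $Q$ and
lie in $G$. They generate a normal subgroup of $G'$, which is
$\langle\iota\rangle$ or the diagonal four-group. Hence $G'$ fixes $Q$ or lies
in $N(T)$. In the latter case it fixes $Q$ by Lemma~\ref{count}(a).

(II) Since $h$ and the hexagon monomials occur in $f$, we have $G'\cap T=G$. A
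permutation $\ne1$ of the coordinates moves at least six of the nine monomials
consisting of $x^d,y^d,z^d$ and the hexagon. So $\delta(g)\ge3$ for
$g\in N(T)\setminus T$, and therefore $G'\cap N(T)=G$.

We claim that $\delta(g)\ge5$ if $g\notin N(T)$. If the orbit of a coordinate
line under $\langle g,S\rangle$ has at most three elements, then $S$ fixes all
of them, so they are coordinate lines. Hence some coordinate line, say $x=0$,
has an orbit with at least four elements. As $d=3e$, no nonzero form in $W^g$
is divisible by $x^e$. But $x^e$ divides $h$, $x^d$, and at least one of each
pair of opposite hexagon monomials. This proves the claim.

If $G'$ is irreducible, then $G'\subset N(T)$ by Lemma~\ref{count}. Otherwise
$G'$ lies in a group $J$ as above. The $J$-conjugacy class of $S$ has
dimension at most $4$, so the $G'$-conjugates of $S$ lie in $N(T)$, hence in
$G$. The only diagonal conjugates of $S$ are $S^{\pm1}$. So $G'$ normalizes
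$\langle S\rangle$, and again $G'\subset N(T)$. Thus $G'=G$.

(III) and (IV). Here $G'$ is irreducible and $C(G)$ is finite. By
Lemma~\ref{count}, every $g\in G'$ has $\delta(g)=0$, so it fixes all ratios
of elements of $W$. In particular $g$ fixes $AB/\theta$. So it preserves the
pair of cubics $\{A,B\}$, hence the Hesse pencil, and $g\in\G_{216}$. The
group $\G_{216}/\G_{18}\cong A_4$ acts on the span of $A^2/\theta$,
$AB/\theta$, $B^2/\theta$, with $V$ acting as $\diag(-1,1,-1)$. This must be
the irreducible representation of dimension $3$, in which the four-group fixes
no nonzero vector. So $g\in\G_{36}$. In case (III), $g$ also fixes
$A^2/\theta$, so $g\in\G_{18}$.
\end{proof}

\begin{thm}\label{realize}
Let $(d,G)$ be admissible and let $E$ be a nonsplit descent group with kernel
$G$. Then $E=E_X$ for a smooth plane curve $X$ of degree $d$. In particular,
$X$ is exceptional and $\Aut(X)=G$.
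\end{thm}
\begin{proof}
The field $K$ is infinite, since otherwise $\Gamma=\hat\Z$ and $E$ would
split. The group $\Gamma=E/G$ acts continuously and semilinearly on the space
of functions $h^{-1}W$. By Hilbert~90 the fixed vectors are Zariski dense. By
Lemma~\ref{smooth} and Proposition~\ref{general}, there is a fixed vector
$f/h$ such that $f=0$ is a smooth curve $X$ with $\Aut(X)=G$. Since $E$
preserves the divisors of $f/h$ and $h$, it preserves $X$. So $E\subset E_X$,
and the two groups have the same kernel.
\end{proof}

\subsection{The field conditions}

\begin{prop}\label{fields}
If there is a nonsplit descent group with kernel $G$, then $K$ satisfies the
field condition. The converse holds too, for a suitable $G$ of the given type
when $q>1$.
\end{prop}
\begin{proof}
(I) A nonsplit $E$ fixes $Q$ by Lemma~\ref{normalizer}, and $C_E$ is a conic
without $K$-points. Conversely, let $(u,v)$ be a division algebra and
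$K'=K(\sqrt u)$. Let $\rho$ transpose $x$ and $y$ through $\Gal(K'/K)$. Then
$H^1(K,T_\rho)=0$, while $T_\rho/D_{a,b}$ is the product of $\Gm$ and the norm
one torus of $K'/K$. So
\[H^1(K,T_\rho/D_{a,b})=K^\times/N_{K'/K}(K'^\times)\ne0.\]
Lemma~\ref{torus} gives a nonsplit descent group $E_0$ with kernel $D_{a,b}$.
This settles the case $q=1$.

Let $q>1$. If $q\equiv1\pmod{2b}$, put
\[D':=\{\diag(s,t,1):s,t\in\F_q^\times\},\qquad P:=\F_qx+\F_qy.\]
Otherwise $q\equiv-1\pmod{2b}$, and we put
\[D':=\{\diag(s,s^q,1):s\in\F_{q^2}^\times\},\qquad
P:=\{\xi x+\xi^qy:\xi\in\F_{q^2}\}.\]
The lattice $\Lambda(D')$ has the permuted basis $(q-1,0),(0,q-1)$ in the
first case and $(q,-1),(-1,q)$ in the second. So $D_{a,b}\subset D'$ and
$H^1(K,T_\rho/D')=0$. After conjugating $E_0$ by an element of $T$, we may
therefore assume that all $t_\sigma$ lie in $D'$. The group $P$ is stable
under $D'$, under the transposition, and under $\Gamma$. So $P\rtimes E_0$ is
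a descent group with kernel of type $(q,a,b)$. It is nonsplit because its
quotient $E_0$ is.

(II) Let $E$ be nonsplit. By Proposition~\ref{tame} and
Lemma~\ref{normalizer}, $\rho(\Gamma)$ is transitive, so $L$ is a field. Also
$c(E)\ne0$. If $\gamma\in\OO^\times\Z$, then
$\Lambda(G)\cong\OO\cong\Z^3/\Z(1,1,1)$ as an $S_3$-module. So $T_\rho/G$ is
the norm one torus of $L/K$, and
$H^1(K,T_\rho/G)=K^\times/N_{L/K}(L^\times)$. Otherwise, either
$\rho(\Gamma)=A_3$, or the ideal $\gamma\OO$ is stable under complex
conjugation and so $\gamma\in\pi\OO^\times\Z$. In both cases
$T_\rho/G\cong T_\rho$. Since $H^1(K,T_\rho)=\Br(L/K)$, we get a central
division algebra of degree $3$.

Conversely, a central division algebra of degree $3$ is split by a cyclic
cubic extension, by Wedderburn's theorem. So under either alternative of the
field condition, these formulas give a transitive $\rho$ normalizing $G$ with
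$H^1(K,T_\rho/G)\ne0$. A nonzero class has order $3$, so it stays nonzero over
$K_\rho$. Now apply Lemma~\ref{triangle}.

(III) Let $H_0\cong\SL_2(\F_3)$ be the stabilizer in $\G_{216}$ of the base
point $[0:1:-1]$. Its center is $\langle R\rangle$. The descent groups with
kernel $\G_{18}$ are the groups $E=\G_9\rtimes E_0$, where
$E_0\subset H_0\rtimes\Gamma$ is a descent group with kernel
$\langle R\rangle$. By Lemma~\ref{conic}, $E$ splits if and only if $C_{E_0}$
has a $K$-point.

Identify $Y$ with the axis $y=z$ of $R$, with coordinate $w=x/y$. The group
$H_0$ acts on it through $w\mapsto\omega w$ and
$V\colon w\mapsto(w+2)/(w-1)$. So $H_0/\langle R\rangle\cong A_4$ is the full
stabilizer in $\PGL_2(F)$ of the equianharmonic quadruple
$\{\infty,1,\omega,\omega^2\}$. Hence the conics $C_{E_0}$ are exactly the
conics that carry a $K$-rational equianharmonic divisor of degree $4$.

Let $C$ be the conic of a division algebra $(u,v)$, given by the bilinear form
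$\beta=\langle-u,-v,uv\rangle$. Its effective $K$-rational divisors of degree
$4$ are cut out by the conics $\beta(\Phi\xi,\xi)=0$, where $\Phi\ne0$ is a
self-adjoint operator of trace zero over $K$. Up to constants, the two
classical invariants of the corresponding binary quartic are $\tr\Phi^2$ and
$\det\Phi$. So the divisor is equianharmonic if and only if
$\tr\Phi^2=0\ne\det\Phi$. Separating diagonal and off-diagonal entries gives
\[\tr\Phi^2\cong2\langle1,3,-u,-v,uv\rangle.\]
If this form is isotropic, the $K$-points of its quadric are dense, as $K$ is
infinite; so we can also arrange that $\det\Phi\ne0$. The form is isotropic if
and only if $\langle1,3\rangle$ and $\langle u,v,-uv\rangle$ represent a
common nonzero element. This says that some pure quaternion has square
$s^2+3t^2\ne0$, that is, $(u,v)\cong(s^2+3t^2,v')$ for some $v'$.

(IV) As in (III), $E=\G_9\rtimes E_0$, where now $E_0$ has kernel
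$\langle V\rangle$. These descent groups correspond to the continuous
homomorphisms $\Gamma\to\G_{72}/\G_{36}=\Z/2\Z$, hence to the square classes
$v$ of $K$. A coordinate on $Y/\langle V\rangle$, defined over $K$, is
\[t:=\frac{w^2+w+1}{w-1}.\]
The generator of $\G_{72}/\G_{36}$ interchanges the pairs
$\{\omega,\omega^2\}$ and $\{1,\infty\}$, so it acts by $t\mapsto\kappa/t$. It
preserves the pair of branch values $3\pm2\sqrt3$, whose squares are distinct.
So it interchanges them, and $\kappa=-3$. Thus $C_{E_0}$ is the twist of
$\PP^1$ by $t\mapsto-3/t$ over $K(\sqrt v)$, which is the conic of $(-3,v)$.
Lemma~\ref{conic} finishes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The first assertion follows from Theorem~\ref{necessary} and from
Proposition~\ref{fields} applied to $E_X$. The second follows from
Proposition~\ref{fields} and Theorem~\ref{realize}.
\end{proof}

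\begin{rem}\label{whichP}
Let $q>1$ and let $(d,P\rtimes D_{a,b})$ be admissible. By
Theorem~\ref{realize} and the proof of Proposition~\ref{wild}, this particular
group belongs to an exceptional curve of degree $d$ if and only if $P$ is
stable under a nonsplit descent group $E_0\subset\GL_2(F)\rtimes\Gamma$ with
kernel $D_{a,b}$. This condition does not depend on $d$.
\end{rem}

\begin{thebibliography}{AD}
\bibitem[AD]{AD} M.~Artebani and I.~Dolgachev, \emph{The Hesse pencil of plane
cubic curves}, Enseign. Math. \textbf{55} (2009), 235--273.
\bibitem[AQ]{AQ} M.~Artebani and S.~Quispe, \emph{Fields of moduli and fields
of definition of odd signature curves}, arXiv:1111.4489.
\bibitem[Ba]{Ba} E.~Badr, \emph{A class of pseudoreal Riemann surfaces with
diagonal automorphism group}, arXiv:1804.00473.
\bibitem[Br]{Br} G.~Bresciani, \emph{The field of moduli of plane curves},
arXiv:2303.01454.
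\bibitem[BY]{BY} G.~Bresciani and T.~Yang, \emph{Neutral representations in
dimension $\le3$ and fields of moduli}, arXiv:2604.08773.
\bibitem[Ch]{Ch} H.~C.~Chang, \emph{On plane algebraic curves}, Chinese J.
Math. \textbf{6} (1978), 185--189.
\bibitem[DE]{DE} P.~D\`ebes and M.~Emsalem, \emph{On fields of moduli of
curves}, J. Algebra \textbf{211} (1999), 42--56.
\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Generalized divisors on Gorenstein
curves and a theorem of Noether}, J. Math. Kyoto Univ. \textbf{26} (1986),
375--386.
\bibitem[Hu]{Hu} B.~Huggins, \emph{Fields of moduli and fields of definition
of curves}, Ph.D. thesis, University of California, Berkeley, 2005,
arXiv:math/0610247.
\bibitem[Se]{Se} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.
\end{thebibliography}
\end{document}
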